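\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\leb}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\set}[2]{\left\{#1 \,:\, #2\right\}}
\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title[Continuous covering without PA degree]{A short proof that continuous covering does not imply PA-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greenberg, Miller, and Nies showed that an oracle can have the strong continuous covering property without having PA degree. We give a short, self-contained proof. A forcing condition is just a closed set together with a lower bound on measure, and a single density lemma suffices. The same argument gives the relativized theorem, cone avoidance, and the corresponding separation in reverse mathematics.
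\end{abstract}

\maketitle

\section{Introduction}

An oracle has \emph{PA degree} if it computes a $\DNC_2$ function, that is, a function $f\colon\w\to\{0,1\}$ such that $f(e)\ne\varphi_e(e)$ whenever $\varphi_e(e)$ converges. Such an oracle computes a member of each nonempty $\Pi^0_1$ class in Cantor space (see \cite{DH}), and so it can carry out many tasks that arise in algorithmic randomness. Greenberg, Miller, and Nies~\cite{GMN} asked which of these tasks require a PA degree. One of them is to prune a $\Pi^0_1$ class of positive measure.

\begin{defn}
A tree $T\subseteq 2^{<\w}$ is \emph{everywhere positive} if it is nonempty and $\leb([T]\cap[\s])>0$ for every $\s\in T$. An oracle $D$ has the \emph{strong continuous covering property} if each $\Pi^0_1$ class of positive measure contains $[T]$ for some $D$-computable, everywhere positive tree $T$.
\end{defn}

Our purpose is to give a simple proof of their main result.

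\begin{thm}[Greenberg, Miller, and Nies {\cite[Theorem 5.5]{GMN}}]\label{thm:main}
Some oracle that is not of PA degree has the strong continuous covering property.
\end{thm}

The proof occupies Sections~\ref{sec:tree} and~\ref{sec:covering}. From computability theory, it uses only that no $\DNC_2$ function is computable, and that emptiness of a $\Pi^0_1$ class in Cantor space is a c.e.\ event. Section~\ref{sec:rm} treats relativization and reverse mathematics.

\subsection*{Earlier proofs}

Chong, Li, Wang, and Yang~\cite[Theorem 2.5]{CLWY} showed that every tree of positive measure has a perfect subtree that does not compute a given noncomputable set. They report that Patey combined their ideas with those of Liu~\cite{Liu12} to avoid the PA degrees. Their conditions consist of a finite tree and a reservoir of high density above each of its leaves. The Lebesgue density theorem restores this density after each step, at the price of discarding measure, so the resulting subtree need not have positive measure.

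To retain measure, Greenberg, Miller, and Nies force with a finite tree, a $\Pi^0_1$ class of trees extending it, and a separate measure bound for each leaf. Their proof needs lemmas showing that these bounds can be strictly exceeded, that they can be redistributed among new leaves, and that all the leaves can be made dense at once \cite[Lemmas 5.6, 5.7, and 5.10]{GMN}. It also uses a colouring lemma, the recursion theorem, and a universal Martin-L\"of test.

Barmpalias and Wang~\cite[Theorem 1.8]{BW} independently obtained perfect subtrees of positive measure and non-PA degree, for arbitrary trees of positive measure and with cone avoidance. They extend Patey's argument, using a form of Mathias forcing on trees and extensive appeals to Lebesgue density. Liu~\cite{Liu21} proved that the class $\mathrm{High}(\mathrm{CR},\mathrm{MLR})$ has a member that is not of PA degree, by an analysis of the variance of martingales. This stronger result implies Theorem~\ref{thm:main} by \cite[Proposition 5.4]{GMN}. More recently, Wang~\cite{Wang} has studied the jumps of perfect subtrees.\footnote{Our account of the method of \cite{BW} follows its authors' own summary, and we have not compared our argument with the proofs in \cite{Wang}.}

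\subsection*{Forcing with a single measure bound}

Our conditions have no finite part, and hence no leaves to look after. A condition is an arbitrary closed set together with one number; this is a form of the amoeba forcing of Martin and Solovay~\cite{MS}. Two observations make this possible.

First, we take as our oracle the tree of strings above which the generic set has positive measure. Any finite part of this tree survives the removal of a sufficiently small amount of measure. So raising the one bound is enough to preserve a computation.

Second, we do not need high density above individual strings. It is enough to approximate the whole closed set by one clopen set, and to measure all losses against that set. The approximation is a finite object, so it can serve as a parameter in an effective question.

The other ingredients are borrowed. The tree of strings of positive measure appears in \cite{CLWY}, as does the idea of intersecting a noneffective tree with a member of a $\Pi^0_1$ class of large trees. The dichotomy between forcing divergence and computing a guess at a $\DNC_2$ function goes back to \cite{Liu12}, and \cite{GMN} also handles the two possible outputs by intersecting two large trees.

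\subsection*{Notation}

We write $\leb$ for Lebesgue measure on $2^\w$, and $[\s]$ for the set of sequences extending the string $\s$. For $A\subseteq 2^\w$, let $A|\s=\set{x}{\s x\in A}$.

A \emph{tree} is a subset of $2^{<\w}$ that contains all initial segments of its members. For a tree $S$, let $S\uh n$ consist of its strings of length at most $n$, and let $[S]_n$ be the union of the sets $[\s]$ for $\s\in S$ of length $n$. The clopen sets $[S]_n$ decrease to the set $[S]$ of paths through $S$. In particular, every closed set is contained in clopen sets of measure arbitrarily close to its own.

A \emph{finite tree of height $n$} is a nonempty finite tree $F$ whose leaves all have length $n$. For such $F$ and a Turing functional $\Gamma$, we write $\Gamma(F,e)=i$ if the computation with oracle $F$ and input $e$ halts with output $i$, having asked only about strings of length at most $n$. Thus, if $T$ is a nonempty tree with no dead ends, then $\Gamma(T,e)=i$ if and only if $\Gamma(T\uh n,e)=i$ for some $n$.

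\section{A tree of positive measure without PA degree}\label{sec:tree}

For a closed set $A\subseteq 2^\w$ of positive measure, let
\[
T_A=\set{\s\in 2^{<\w}}{\leb(A\cap[\s])>0}.
\]
This is a nonempty tree with no dead ends. Since $A$ is closed, $[T_A]\subseteq A$. The difference $A\setminus[T_A]$ is null, being covered by the null sets $A\cap[\s]$ for $\s\notin T_A$. Hence $T_A$ is everywhere positive. Note also that if $S$ is a tree and $A\subseteq[S]$, then $T_A\subseteq S$.

\begin{thm}\label{thm:tree}
Every closed set $P\subseteq 2^\w$ of positive measure has a closed subset $C$ of positive measure such that $T_C$ does not have PA degree.
\end{thm}

A \emph{condition} is a pair $(A,q)$, where $A\subseteq 2^\w$ is closed and $0<q<\leb(A)$. There is no restriction on the complexity of $A$. A condition $(B,r)$ \emph{extends} $(A,q)$ if $B\subseteq A$ and $r\ge q$. A closed set $C$ \emph{satisfies} $(A,q)$ if $C\subseteq A$ and $\leb(C)\ge q$.

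\begin{lem}\label{lem:dense}
Let $\Gamma$ be a Turing functional. Every condition $(A,q)$ has an extension $(B,r)$ such that $\Gamma(T_C)$ is not a $\DNC_2$ function for any $C$ satisfying $(B,r)$.
\end{lem}

\begin{proof}
Fix a rational $\epsilon>0$ with $\leb(A)>q+5\epsilon$, and a clopen set $K\supseteq A$ with $\leb(K\setminus A)\le\epsilon$. Say that a closed set $Y$ is \emph{$k$-large} if
\[
\leb(K\setminus Y)\le k\epsilon.
\]
So $A$ and $[T_A]$ are $1$-large. The intersection of a $j$-large set and a $k$-large set is $(j+k)$-large, and every $k$-large set has measure greater than $q+(5-k)\epsilon$.

For $e\in\w$ and $i\in\{0,1\}$, let $\QQ_{e,i}$ be the class of trees $S$ such that:
\begin{enumerate}
\item[(a)] $[S]$ is $1$-large; and
\item[(b)] there is no finite tree $F\subseteq S$, of any height $n$, such that $[F]_n$ is $4$-large and $\Gamma(F,e)=i$.
\end{enumerate}
Clause (a) says that $\leb(K\setminus[S]_n)\le\epsilon$ for all $n$, and clause (b) says that $S$ contains no tree from a certain c.e.\ collection of finite trees. Neither clause mentions $A$; the only parameters are the finite objects $K$ and $\epsilon$. So, identifying sets of strings with points of Cantor space, the $\QQ_{e,i}$ are uniformly $\Pi^0_1$ classes. By compactness, we can define a partial computable function $\psi$ by letting $\psi(e)$ be the first $i\in\{0,1\}$ for which $\QQ_{e,i}$ is seen to be empty.

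\smallskip
\emph{Case 1: $\psi(e)$ is undefined for some $e$.} Choose $S_0\in\QQ_{e,0}$ and $S_1\in\QQ_{e,1}$, and let
\[
B=A\cap[S_0]\cap[S_1]\qquad\text{and}\qquad r=\leb(B)-\epsilon.
\]
Then $B$ is $3$-large, so $r>q$ and $(B,r)$ is a condition extending $(A,q)$.

Suppose that $C$ satisfies $(B,r)$. Then $\leb(B\setminus C)\le\epsilon$, so $C$ is $4$-large. Hence so is $[T_C]$, and so is $[T_C]_n$ for every $n$. Also, $T_C\subseteq S_0\cap S_1$. Applying (b) to the finite trees $T_C\uh n$, we see that $\Gamma(T_C,e)$ can be neither $0$ nor $1$.

\smallskip
\emph{Case 2: $\psi$ is total.} Being computable, $\psi$ is not a $\DNC_2$ function. So there are $e$ and $i$ with $\psi(e)=\varphi_e(e)=i$, and in particular $\QQ_{e,i}$ is empty. The tree $T_A$ meets (a), so it must fail (b). Thus there is a finite tree $F\subseteq T_A$, of some height $n$, such that $[F]_n$ is $4$-large and $\Gamma(F,e)=i$. Let
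\[
B=A\cap[F]_n.
\]
Then $B$ is $5$-large, so $\leb(B)>q$. Since $F\subseteq T_A$, each leaf $\s$ of $F$ has $\leb(B\cap[\s])=\leb(A\cap[\s])>0$. Choose $r$ with $q<r<\leb(B)$ and so close to $\leb(B)$ that
\[
\leb(B)-r<\leb(B\cap[\s])\quad\text{for every leaf $\s$ of $F$.}
\]
Then $(B,r)$ is a condition extending $(A,q)$.

Suppose that $C$ satisfies $(B,r)$. Since $\leb(B\setminus C)\le\leb(B)-r$, every leaf of $F$ is in $T_C$. Since $C\subseteq[F]_n$, no other string of length $n$ is in $T_C$. As $T_C$ has no dead ends, $T_C\uh n=F$. Therefore $\Gamma(T_C,e)=i=\varphi_e(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
List the Turing functionals as $\Gamma_0,\Gamma_1,\dots$. Start with the condition $(A_0,q_0)=(P,\leb(P)/2)$, and let $(A_{s+1},q_{s+1})$ be the extension of $(A_s,q_s)$ that Lemma~\ref{lem:dense} gives for $\Gamma_s$. Let $C=\bigcap_s A_s$. For $t\ge s$ we have $\leb(A_t)>q_t\ge q_s$, so $\leb(C)=\lim_t\leb(A_t)\ge q_s$. Thus $C$ satisfies every $(A_s,q_s)$, and so no $\Gamma_s(T_C)$ is a $\DNC_2$ function.
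\end{proof}

\section{The strong continuous covering property}\label{sec:covering}

It remains to handle all $\Pi^0_1$ classes of positive measure with one tree. Because Theorem~\ref{thm:tree} applies to arbitrary closed sets, we can simply intersect suitable shifts of these classes.

\begin{lem}\label{lem:shift}
Let $P_0,P_1,\dots$ be closed sets of positive measure. There is a closed set $P$ of positive measure such that every everywhere positive tree $T$ with $[T]\subseteq P$ computes, for each $k$, an everywhere positive tree whose paths all lie in $P_k$.
\end{lem}

\begin{proof}
For each $k$, take a clopen set $K\supseteq P_k$ with $\leb(P_k)>(1-2^{-k-2})\leb(K)$, and write $K$ as a finite disjoint union of sets $[\s]$. By averaging, one of these strings, say $\s_k$, has $\leb(P_k|\s_k)>1-2^{-k-2}$. So the closed set $P=\bigcap_k(P_k|\s_k)$ has measure at least $1/2$.

Given $T$ and $k$, consider the tree of all initial segments of the strings $\s_k\tau$ for $\tau\in T$. It is $T$-computable and everywhere positive. Its paths have the form $\s_k x$ with $x\in[T]\subseteq P_k|\s_k$, so they lie in $P_k$.
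\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:shift} to a list of all $\Pi^0_1$ classes of positive measure, obtaining $P$. Apply Theorem~\ref{thm:tree} to $P$, obtaining $C$. The tree $T_C$ is everywhere positive and $[T_C]\subseteq P$, so $T_C$ has the strong continuous covering property. It does not have PA degree.
\end{proof}

\section{Strong weak weak K{\H o}nig's lemma}\label{sec:rm}

The separation in reverse mathematics requires a relativized form of Theorem~\ref{thm:main}. The next result contains both that form \cite[Theorem 6.4]{GMN} and the theorem of Barmpalias and Wang~\cite[Theorem 1.8]{BW}. (Note that everywhere positive trees are perfect.)

\begin{thm}\label{thm:relative}
Suppose that $X$ does not have PA degree and does not compute the set $Z$.
\begin{enumerate}
\item Every tree $S$ with $\leb([S])>0$ has an everywhere positive subtree $T$ such that $X\oplus T$ neither has PA degree nor computes $Z$.
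\item Some oracle $D$ has the strong continuous covering property for $\Pi^0_1(X)$ classes, while $X\oplus D$ neither has PA degree nor computes $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
In Lemma~\ref{lem:dense}, allow $\Gamma$ to use $X$ as an additional oracle. The classes $\QQ_{e,i}$ are now uniformly $\Pi^0_1(X)$, and $\psi$ is partial $X$-computable. If $\psi$ is total, then it is still not a $\DNC_2$ function, as $X$ does not have PA degree. So the lemma holds for such $\Gamma$.

If $\psi$ is total, then also $\psi\ne Z$. So in Case 2 we may instead choose $e$ with $i=\psi(e)\ne Z(e)$. With Case 1 unchanged, this gives an extension $(B,r)$ such that $\Gamma(T_C)\ne Z$ for every $C$ satisfying $(B,r)$.

For (1), run the proof of Theorem~\ref{thm:tree} with $P=[S]$, taking both kinds of extension for each $\Gamma$, and let $T=T_C$. For (2), apply Lemma~\ref{lem:shift} to the $\Pi^0_1(X)$ classes of positive measure, and then apply (1) to a tree whose set of paths is the resulting $P$.
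\end{proof}

The principle $\mathsf{SWWKL}$ of \cite{GMN} asserts that every tree of positive measure has an everywhere positive subtree. For the systems $\mathsf{RCA}_0$ and $\mathsf{WKL}$, see \cite{Simpson}.

\begin{cor}[{\cite[Proposition 6.5]{GMN}}]
There is an $\w$-model of $\mathsf{RCA}_0+\mathsf{SWWKL}$ in which $\mathsf{WKL}$ fails.
\end{cor}

\begin{proof}
Let $X_0=\emptyset$. Given $X_n$ not of PA degree, let $X_{n+1}=X_n\oplus D$, where $D$ is given by Theorem~\ref{thm:relative}(2) for $X=X_n$ and $Z=X_n'$. The sets computable from some $X_n$ form an $\w$-model of $\mathsf{RCA}_0$. It contains no $\DNC_2$ function, so $\mathsf{WKL}$ fails in it. If $S$ is an $X_n$-computable tree of positive measure, then $X_{n+1}$ computes an everywhere positive tree $T$ with $[T]\subseteq[S]$. Since $T$ has no dead ends, $T\subseteq S$. So $\mathsf{SWWKL}$ holds.
\end{proof}

\end{document}
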